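\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\name}[1]{\textsc{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\title[Simple Models without Mori Theory]{Simple Models of
Quasihomogeneous 3-Folds without Mori Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kebekus showed that a projective 3-fold on which a connected linear
algebraic group has an open orbit is equivariantly birational to
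$\PP_3$, to the quadric or to a projective bundle of a simple kind,
unless the orbit is a quotient of $SL_2$ by a finite non-cyclic group.
We give a short proof of his theorem, including the factorization into
smooth blow-ups, by compactifying the open orbit directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected linear algebraic group over $\CC$. A $G$-variety
is quasihomogeneous if one of its orbits is open. Two such varieties are
equivariantly birational precisely when their open orbits are isomorphic
as $G$-varieties. To find a simple variety in a given equivariant
birational class is therefore to find a simple compactification of one
homogeneous space.

In dimension three this problem was solved by \name{Kebekus}. We give a
new proof of his result.

\begin{thm}[{\cite[thm.~1.1]{Ke98}}]\label{mainthm}
Suppose that the connected linear algebraic group $G$ acts with finite
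kernel and with an open orbit $\Omega$ on a complex projective variety
$X$ of dimension $3$. Then either $G$ is $SL_2$ or $PSL_2$ and
$\Omega\cong SL_2/\Gamma$ for a finite non-cyclic group $\Gamma$, or $X$
admits an equivariant birational map to a variety $Z$ from this list:
\begin{itemize}
\item the projective space $\PP_3$ or the smooth quadric $\QQ_3$;
\item the bundle $\PP(\cO(e)\oplus\cO(e)\oplus\cO)$ over $\PP_1$, for
some $e\geq 0$;
\item the bundle $\PP(E)$, for a vector bundle $E$ of rank $2$ on a
smooth projective quasihomogeneous surface $Y$. For solvable $G$ one can
take $E$ to be a sum of line bundles.
\end{itemize}
For non-solvable $G$ the map can be chosen to factor as
$X\leftarrow\tilde X\rightarrow Z$, both morphisms being compositions of
equivariant blow-ups with smooth centers.
\end{thm}

Here $\PP(E)$ is the bundle of lines in $E$. In \cite{Ke98} the
exceptional group is written simply as $SL_2$. This is to be read up to a
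finite covering, since $-1\in\Gamma$ acts trivially on $SL_2/\Gamma$.

The proof in \cite{Ke98} runs a relative minimal model program, with
flips and terminal singularities, and then identifies its end product.
It quotes \name{Winkelmann}'s classification of homogeneous 3-folds for
semisimple $G$, and it splits $E$ by constructing two rational sections
and separating them. Finer classifications are due to \name{Umemura} and
\name{Mukai} \cite{Um,MU83}, starting from \name{Lie}'s classification of
local actions, and to \name{Blanc}, \name{Fanelli} and \name{Terpereau}
\cite{BFT23}, who use the minimal model and \name{Sarkisov} programs.
\name{Tschinkel} and \name{Zhang} \cite{TZ26} have recently obtained
strong factorization for all smooth projective 3-folds, and note an
equivariant version for finite groups.

We use none of these results. The variety $Z$ is written down in terms of
$\Omega$, and is smooth, and split where required, by construction. The
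factorization is reduced to the two-dimensional case. Besides textbook
material, we quote four theorems: equivariant resolution,
\name{Zariski}'s factorization theorem for surfaces, \name{Rosenlicht}'s
theorem that orbits of solvable groups are affine, and the
\name{Borel}--\name{Tits} theorem.

Several ideas are taken from \cite{Ke98}: to fiber $\Omega$ by the orbits
of an abelian normal subgroup, to derive the factorization from the
absence of fixed points, and to remove fixed points by blowing up a base
surface. The minimality argument in section~\ref{curve} is a version of
the elementary transformations used there. The trivialization in
lemma~\ref{principal} is a step in the proof of \name{Rosenlicht}'s
theorem, see \cite{Br21}. The \name{Borel}--\name{Tits} theorem is
applied in a similar way to rationality questions in \cite{CZ15}.

\section{Existence of Factorizations}

We first show that the last assertion of theorem~\ref{mainthm} holds as
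soon as $Z$ has no fixed point. Two general results are needed.
\begin{description}
\item[Equivariant resolution] By a sequence of blow-ups with smooth
$G$-stable centers, any $G$-variety can be made smooth, and any
equivariant rational map to a complete $G$-variety can be made regular.
See \cite[thm.~13.2]{BM97} and \cite[thm.~1]{RY02}.
\item[Zariski's theorem] A proper birational morphism between integral
regular noetherian schemes of dimension $2$ is a composition of blow-ups
of closed points. See \cite[\S 4]{Li69}.
\end{description}
The following is close to \name{Danilov}'s factorization of birational
morphisms with fibers of dimension at most one \cite{Da81}. The group
action makes the proof very short.

\begin{prop}\label{factor}
Let $X\dashrightarrow Z$ be an equivariant birational map of projective
3-folds, where $Z$ is smooth and has no $G$-fixed point. Then the map
factors as $X\leftarrow\tilde X\rightarrow Z$, with both morphisms
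composed of equivariant blow-ups with smooth centers.
\end{prop}

\begin{proof}
Equivariant resolution provides a smooth $\tilde X$ and a morphism
$f:\tilde X\to Z$. We factor $f$ by induction on the difference
$\rho(\tilde X)-\rho(Z)\geq 0$ of the \name{Picard} numbers.

If $f$ is not an isomorphism, let $C$ be an irreducible component of the
indeterminacy locus of $f^{-1}$. It is $G$-stable, of dimension at most
one. As $G$ is connected and has no fixed point, $Z$ has no non-empty
finite $G$-stable subset. So $C$ is a curve and a single orbit, hence
smooth. Let $Z'\to Z$ be the blow-up of $C$, and let
$f':\tilde X\dashrightarrow Z'$ be the induced equivariant map.

The local ring $R=\cO_{Z,C}$ is regular of dimension $2$, and $f$ is not
an isomorphism over $\Spec R$. By \name{Zariski}'s theorem,
$\tilde X\times_Z\Spec R\to\Spec R$ factors through the blow-up of the
closed point, which is $Z'\times_Z\Spec R$. Thus $f'$ is regular at all
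points over the generic point of $C$. It is also regular outside
$f^{-1}(C)$. The image in $Z$ of the indeterminacy locus of $f'$ is
therefore a proper closed $G$-stable subset of $C$, and must be empty.

So $f'$ is a morphism. The 3-fold $Z'$ is smooth and projective, has no
fixed point, and $\rho(Z')=\rho(Z)+1$. The induction hypothesis applies
to $f'$.
\end{proof}

\section{Equivariant Fibrations of the Open Orbit}

From now on only the open orbit matters. Write $\Omega=G/H$. Since the
kernel of the action is finite,
\begin{equation}\label{eff}
\text{$H$ contains no normal subgroup of $G$ of positive dimension.}
\end{equation}
All subgroups are understood to be closed. An intermediate group $H<K<G$
presents $\Omega$ as a bundle $G\times^K(K/H)$ over $G/K$, and the aim of
this section is to find a suitable $K$.

Two elementary facts will be used repeatedly. First, a curve which is
homogeneous under a connected linear group is $\PP_1$, $\CC$ or $\CC^*$.
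In the last two cases the group acts by maps $z\mapsto az+b$, so that its
connected semisimple subgroups act trivially. Second, an action on a
vector space $V$ by affine maps comes from a linear action on
$V\oplus\CC$, with submodule $V$ and trivial quotient, via the embedding
$V\subset\PP(V\oplus\CC)$.

\begin{notation}
A \emph{model} is a smooth projective $G$-variety with open orbit
$\Omega$. We call $\Omega$ \emph{ruled} if there are a group $H<K<G$ and
a 2-dimensional $K$-module $M$ such that $K/H$ is $K$-isomorphic to an
open orbit in $\PP(M)$. This holds in particular if $K/H$ is $\CC$ or
$\CC^*$, with $K$ acting by maps $z\mapsto az+b$.

If $G$ is not reductive, the center of its unipotent radical is a
non-zero vector group on which $G$ acts linearly by conjugation. We then
fix an irreducible submodule $A$ of this center. It is a normal subgroup
of $G$, and by \eqref{eff} the group $A\cap H$ is a proper linear
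subspace of $A$.
\end{notation}

Solvable groups come first.

\begin{lem}\label{solv}
If $G$ is solvable and not a torus, then $\dim A=1$, the group $A\cap H$
is trivial, and $G/AH$ is an affine surface.
\end{lem}

\begin{proof}
The \name{Lie}--\name{Kolchin} theorem gives $\dim A=1$, hence
$A\cap H=0$ and $\dim G/AH=2$. Every homogeneous space of a connected
solvable linear group is affine, by \cite[thm.~5]{Ro63}; see also
\cite[thm.~1]{Br21}.
\end{proof}

Non-solvable groups are divided according to their radical.

\begin{lem}\label{mixed}
If $G$ is neither solvable nor reductive, then
\begin{enumerate}
\item $\Omega$ is ruled, or
\item $\PP_3$ is a model without fixed points, or
\item $V:=A/(A\cap H)$ is an irreducible $H$-module of dimension $2$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $AH$ acts on $AH/H=V$ by affine maps, $A$ by translations and
$H$ linearly. Suppose that $V$ contains an $H$-stable line through $0$,
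with preimage $A'\subset A$. Then $K=A'H$ is a group acting on
$K/H\cong\CC$ by affine maps, and $\Omega$ is ruled.

If there is no such line, then either (3) holds or $\dim V=3$. In the
latter case $AH=G$ and $\Omega=V\subset\PP(V\oplus\CC)$. The boundary
$\PP(V)$ has no fixed point, so (2) holds.
\end{proof}

\begin{lem}\label{red}
If $G$ is reductive but not semisimple, then $\Omega$ is ruled.
\end{lem}

\begin{proof}
Take a central subgroup $T\cong\CC^*$ and set $K=TH$. By \eqref{eff},
$K/H$ is a group isomorphic to $\CC^*$, and $K$ acts on it by
multiplication.
\end{proof}

\begin{lem}\label{ss}
If $G$ is semisimple and simply connected, then
\begin{enumerate}
\item $G\cong SL_2$ and $H$ is finite and not cyclic, or
\item $\Omega$ is ruled, or
\item one of $\PP_3$, $\QQ_3$, $\PP_1\times\PP_2$, $(\PP_1)^3$ and
$\PP(T_{\PP_2})$ is a model without fixed points.
\end{enumerate}
\end{lem}

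\begin{proof}
For $G\cong SL_2$ the group $H$ is finite. If it is cyclic, it lies in a
maximal torus $K$, and $\Omega$ is ruled. Now let $G\not\cong SL_2$.
Choose $P$ minimal among the parabolic subgroups containing $H$, allowing
$P=G$. There are four cases.

\smallskip
\emph{Case $\dim G/P=3$.} As $P$ is connected, $H=P$, and $\Omega$ is a
product of flag varieties of simple groups. The smallest flag variety has
dimension $r$ in type $A_r$, dimension $2r-1$ in types $B_r$ and $C_r$,
and dimension at least $5$ in all other types. So only $A_1$, $A_2$,
$A_3$ and $B_2$ occur. Their flag varieties of dimension at most $3$ are
$\PP_1$, $\PP_2$, $\PP(T_{\PP_2})$, $\PP_3$ and $\QQ_3$, which gives (3).

\smallskip
\emph{Case $\dim G/P=2$.} The curve $P/H$ is not complete, for otherwise
$H$ would be a smaller parabolic subgroup. Hence it is $\CC$ or $\CC^*$,
and $\Omega$ is ruled with $K=P$.

\smallskip
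\emph{Case $\dim G/P=1$.} Here $G=SL_2\times G_1$ and $P=B\times G_1$,
with $B$ a \name{Borel} subgroup and $G_1\neq 1$. Let $H_1$ be the image
of $H$ in $G_1$. If $H_1=G_1$, then the second derived group of $H$ is
$1\times G_1$, contrary to \eqref{eff}. If $G_1/H_1$ is a curve, then it
is $\PP_1$, and $B\times H_1$ contradicts the minimality of $P$. So
$\dim G_1/H_1\geq 2$, and $H$ has finite index in $B\times H_1$. It
follows that $H$ contains the connected group $B\times 1$, whence
$H=B\times H_1$. Thus $\Omega$ is ruled, with $K=SL_2\times H_1$ and
$M=\CC^2$.

\smallskip
\emph{Case $P=G$.} By the \name{Borel}--\name{Tits} theorem
\cite[30.3, cor.~A]{Hu75}, a subgroup of $G$ with non-trivial unipotent
radical lies in a proper parabolic subgroup. So $H$ is reductive. The
\name{Killing} form of $\fg$ is negative definite on the \name{Lie}
algebra of a maximal compact subgroup of $H$, hence non-degenerate on its
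complexification $\fh$. We obtain $\fg=\fh\oplus\fh^\perp$ and a
homomorphism
$$
\fh\to\mathfrak{so}(\fh^\perp)\cong\mathfrak{sl}_2 .
$$
Its kernel is an ideal of $\fh$ commuting with $\fh^\perp$, thus an ideal
of $\fg$, and vanishes by \eqref{eff}. Consequently $\dim G\leq 6$, which
forces $G=SL_2\times SL_2$ and $\fh\cong\mathfrak{sl}_2$.

By \eqref{eff}, $\fh$ is not one of the two factors, so it is the graph
of an automorphism of $\mathfrak{sl}_2$. This automorphism is inner, and
after conjugation $H^0$ is the diagonal. Then $H$ is the diagonal or its
normalizer $\{(g,\pm g)\}$. Accordingly $\Omega$ is $SL_2$ or $PSL_2$,
with $G$ acting by left and right multiplication, and a model is
$$
\QQ_3=\{\det x=t^2\}\subset\PP(\CC^{2\times2}\oplus\CC)
\qquad\text{or}\qquad \PP_3=\PP(\CC^{2\times2}).
$$
In both, the boundary is the single orbit $\PP_1\times\PP_1$ of matrices
of rank one, so (3) holds.
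\end{proof}

\section{The case that the base is a curve}\label{curve}

The bundles over $\PP_1$ arise from the last alternative in
lemma~\ref{mixed}.

\begin{prop}\label{curveprop}
In case (3) of lemma~\ref{mixed}, there is a model
$\PP(\cO(e)\oplus\cO(e)\oplus\cO)$ over $\PP_1$, with $e\geq 0$, which
has no fixed point.
\end{prop}

We prepare the proof with a construction that works over a base of any
dimension, and that will settle the solvable case as well.

\begin{lem}\label{principal}
Assume that $A\cap H$ is trivial and that $Y_0=G/AH$ is affine. Let $Y$
be a smooth projective equivariant compactification of $Y_0$. Then
$\Omega\to Y_0$ has a section. For any section $s$, there is a smallest
effective divisor $D=D(s)$ on $Y$ such that all the maps
$$
b_g:=g\cdot s-s:\ Y_0\to A\qquad(g\in G)
$$
are sections of $\cV:=\cO_Y(D)\otimes A$, and $\PP(\cV\oplus\cO_Y)$ is a
model.
\end{lem}

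Here $(g\cdot s)(y)=g\,s(g^{-1}y)$, and the difference of two points in a
fiber is the element of $A$ taking the second to the first.

\begin{proof}
The map $\Omega\to Y_0$ is a principal $A$-bundle, and it has a section
because $H^1(Y_0,\cO)=0$. Use $s$ to identify $\Omega$ with
$Y_0\times A$. The action then reads
\begin{equation}\label{action}
g\,(y,a)=\bigl(gy,\ gag^{-1}+b_g(gy)\bigr).
\end{equation}
Since $(g,y)\mapsto b_g(y)$ belongs to
$\cO(G)\otimes\cO(Y_0)\otimes A$, the $b_g$ span a finite-dimensional
space, and $g\mapsto b_g$ is a morphism into it. Their poles are
therefore bounded, so $D$ exists. It is supported on $Y\setminus Y_0$,
hence stable under the connected group $G$.

It follows that $G$ acts linearly on the bundle $\cV$, over $Y_0$ by
$(y,a)\mapsto(gy,gag^{-1})$. Compose this map with the translation by the
global section $b_g$. Both maps extend to $Z=\PP(\cV\oplus\cO_Y)$, so
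\eqref{action} extends to a morphism $G\times Z\to Z$. This is an action,
because it is one on the dense subset $\Omega$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{curveprop}]
Put $K=AH$. The base $Y_0=G/K$ is a homogeneous curve, equivariantly
compactified by $Y=\PP_1$.

Suppose first that $Y_0=\PP_1$. The affine action of $K$ on $K/H=V$
gives an exact sequence of homogeneous vector bundles
$$
0\to G\times^K V\to E:=G\times^K(V\oplus\CC)\to\cO\to 0,
$$
and $\PP(E)$ is a model. It has no fixed point, since the base has none.
The subbundle is a quotient of the trivial bundle $G\times^K A$, so it is
$\cO(e)\oplus\cO(e')$ with $e\geq e'\geq 0$. If $e>e'$, its unique line
subbundle of degree $e$ would be $G$-stable, and $V$ would be reducible.
Thus $e=e'$, and the sequence splits because $H^1(\PP_1,\cO(e))=0$.

Now suppose that $Y_0$ is affine. Let $S$ be the semisimple part of a
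\name{Levi} subgroup $L$ of $G$. The unipotent radical acts trivially on
$A$, and the center of $L$ acts by scalars, by \name{Schur}'s lemma. So
$A$ is an irreducible $S$-module. As $S$ acts trivially on $Y_0$, it lies
in $K$, and $K$ normalizes $A\cap H$. Hence $A\cap H=0$ and $\dim A=2$.

Apply lemma~\ref{principal} to a section $s$ for which $e=\deg D(s)$ is
minimal. The resulting model has the required form. Assume that it has a
fixed point $z$, lying over $p\in\PP_1$. The line at infinity over $p$ is
$\PP(A)$ and contains no fixed point, so $z\in\cV_p$. Since
$\cV\cong\cO(e)\oplus\cO(e)$ is globally generated, it has a section $s'$
through $z$. For the action \eqref{action}, every $g\cdot s'$ passes
through $z$ as well. All differences $g\cdot s'-s'$ are therefore
sections of $\cO(D-p)\otimes A$. Taking $g\in A$, we find the constant
maps among them, so $D-p$ is effective. Thus
$D(s'|_{Y_0})\leq D-p$, contradicting the choice of $s$.
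\end{proof}

\section{The case that the base is a surface}

By \name{Chevalley}'s theorem, every homogeneous space $G/K$ is an orbit
in the projective space $\PP(N)$ of some $G$-module $N$. Resolving its
closure gives a smooth projective equivariant compactification.

\subsection{The case of a solvable group}

\begin{prop}\label{solvprop}
If $G$ is solvable, there is a model $\PP(\cO_Y(D)\oplus\cO_Y)$ over a
smooth projective quasihomogeneous surface $Y$.
\end{prop}

\begin{proof}
If $G$ is a torus, so is $\Omega$, and $(\PP_1)^3$ is a model. Otherwise
combine lemmata~\ref{solv} and~\ref{principal}.
\end{proof}

\subsection{The case of a non-solvable group}

\begin{prop}\label{ruledprop}
If $G$ is not solvable and $\Omega$ is ruled, there is a model $\PP(E)$
without fixed points, where $E$ is a vector bundle of rank $2$ on a
smooth projective quasihomogeneous surface $Y$.
\end{prop}

\begin{proof}
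Let $K$ and $M$ be as in the definition of ``ruled''. Then $\Omega$ is
open in $\PP(E_0)$, where $E_0=G\times^K M$ is a vector bundle on the
surface $Y_0=G/K\subset\PP(N)$. For large $n$, the bundle $E_0^*(n)$ is
generated by finitely many sections over $Y_0$, and these lie in a
finite-dimensional $G$-module $W$ of sections. Dually, $E_0(-n)$ is an
equivariant subbundle of $Y_0\times W^*$, which defines an equivariant
morphism $Y_0\to\Gr(2,W^*)$. Let $Y$ be an equivariant resolution of the
closure of its graph in $\PP(N)\times\Gr(2,W^*)$, and let $E$ be the
pull-back of the tautological bundle. Then $E$ extends $E_0(-n)$, and
$Z=\PP(E)$ is a model.

It remains to remove the fixed points. Choose a connected semisimple
subgroup $S\neq1$ of $G$, and let $z\in Z$ be a $G$-fixed point with
image $y\in Y$. The action of $S$ on $T_zZ$ is non-trivial. Otherwise, by
complete reducibility, $S$ would act trivially on every
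$\cO_{Z,z}/\mathfrak m_z^k$, hence on $\cO_{Z,z}$, hence on $Z$. On the
other hand, $S$ has no non-trivial characters, so it acts trivially on
the tangent line to the fiber. Therefore $T_yY$ is a non-trivial
2-dimensional $S$-module, and as such irreducible.

Let $F\subset Y$ be the image of the set of $G$-fixed points of $Z$. It
is closed and pointwise fixed, so its tangent space at any $y\in F$ lies
in $(T_yY)^S=0$. Thus $F$ is finite. Blow up $F$ and pull back $E$. A
fixed point of the new model would map to a fixed point of $Z$, and so
lie over a fixed point of an exceptional curve $\PP(T_yY)$. By
irreducibility there is none.
\end{proof}

\section{Proof of theorem~\ref{mainthm}}

For any model $Z$, the identity of $\Omega$ is an equivariant birational
map $X\dashrightarrow Z$. It only remains to go through the cases.

\begin{proof}[Proof of theorem~\ref{mainthm}]
For solvable $G$ the theorem is proposition~\ref{solvprop}. Let $G$ be
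non-solvable. If $G$ is semisimple, we may replace it by its universal
cover. Indeed, the kernel of the covering acts trivially on $\Omega$,
hence on every variety in which $\Omega$ is dense, so all actions descend
to the original group.

Unless $G\cong SL_2$ with $H$ finite and not cyclic,
lemmata~\ref{mixed}--\ref{ss} leave three possibilities.
\begin{description}
\item[$\Omega$ is ruled] Proposition~\ref{ruledprop} gives a model
$\PP(E)$ over a surface.
\item[Case (3) of lemma~\ref{mixed} holds] Proposition~\ref{curveprop}
gives a model $\PP(\cO(e)\oplus\cO(e)\oplus\cO)$ over $\PP_1$.
\item[A model has already been found] It is $\PP_3$, $\QQ_3$, or one of
$\PP_1\times\PP_2$, $(\PP_1)^3$ and $\PP(T_{\PP_2})$. The last three are
of the form $\PP(E)$ over a homogeneous surface.
\end{description}
In each case the model belongs to the list and has no fixed point, so
proposition~\ref{factor} supplies the factorization.
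\end{proof}

\end{document}
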